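\documentclass[prl,aps]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Finite Size Scaling and Spin Relaxation in Disordered Systems with Long-Range Interactions: Rigorous Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study $N$ spins in $d$ dimensions with random fields of width $W$ and an anisotropic interaction $1/R^{\alpha}$. For $\alpha\le d$ and $W=N^{2-\alpha/d+x}$ with $x>0$, we prove that a product state survives longer than any power of $N$, and that the probability of failure within a polynomial time is $N^{-x+o(1)}$. Thus, on these time scales, processes of higher order do not shift the exponent $2-\alpha/d$ obtained by counting resonant pairs. For $\alpha\ge d$ we prove that the spin relaxation rate obeys $k\le W^{-2+o(1)}$ at every system size, far below the golden rule rate $W^{-1}$. In the dipolar case $\alpha=d$ the two bounds have the exponents of the conjectured laws $W_c\propto N$ and $k\propto W^{-2}$. No assumption on level statistics is used.
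\end{abstract}

\maketitle

Strong disorder can stop the motion of a quantum particle \cite{Anderson}, and it can make an interacting system remember its initial state \cite{GMP,BAA}. The duration of this memory matters for spin defects in solids \cite{Kucsko}, polar molecules and tunneling systems in glasses. In all of them the interaction falls off as a power $R^{-\alpha}$ of the distance, so the number of possible resonances grows quickly with the size of the sample.

Counting interacting resonant pairs suggests that an infinite system is delocalized for $\alpha<2d$ \cite{Burin06,Yao}. In Ref.~\cite{Burin} Burin obtained from this picture the critical disorder $W_c\propto N^{2-\alpha/d}$ and the relaxation rate $k\propto W^{-(\alpha+d)/(2d-\alpha)}$. He tested the first law, and the second at $\alpha=d$, on chains of up to $14$ spins. Later work included spectral diffusion \cite{Gutman,GMPB} and treated the spin quantum dot $\alpha=0$ \cite{GMPB}. Tikhonov and Mirlin found an extra factor $\ln N$ in $W_c$ \cite{TM}. They also argued that the eigenstates cease to be close to product states at $W\sim N\ln N$ for $\alpha=d$, and at $W\sim N$ for $\alpha>d$. Rare thermal regions are expected to delocalize much larger systems at any $\alpha$ \cite{DRH,GH}.

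These theories select certain resonant processes, and none proves that the omitted ones are harmless. The existing proofs concern short-range interactions. They give localization in chains under an assumption on level spacings or with weak links \cite{Imbrie,Borgnia}, and relaxation times growing faster than any power of $W$ \cite{DRHMP}. They use the smallness of the number of spins reached at a given order of perturbation theory. With a power law interaction all spins are reached at first order.

\begin{table}[h]
\caption{Predictions of resonance counting and the statements proved here. $W_F$ is the disorder above which a product state survives for all polynomial times, in the sense of Theorem 1(b). The bounds on $k$ hold for every $N$.}
\label{tbl}
\centering
\begin{tabular}{|l|c|c|}
\hline
Range & Prediction \cite{Burin,GMPB,TM}, up to logarithms & This work\\
\hline
$0\le\alpha\le d$ & $W_F\sim W_c\sim N^{2-\alpha/d}$ & $W_F=N^{2-\alpha/d+o(1)}$\\
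$\alpha>d$ & $W_F\sim N$ & $W_F=N^{1+o(1)}$\\
\hline
$\alpha=d$ & $k\sim W^{-2}$ & $k\le W^{-2+o(1)}$\\
$d<\alpha<2d$ & $k\sim W^{-(\alpha+d)/(2d-\alpha)}$ & $k\le W^{-2+o(1)}$\\
\hline
\end{tabular}
\end{table}

Our purpose is to control all processes, of any order, in the model of Ref.~\cite{Burin}. The results are collected in Table~\ref{tbl}. They reach both predicted exponents at $\alpha=d$, the case of dipolar and elastic interactions in three dimensions. They concern long but finite times, and the bound on $k$ is one-sided. For $d<\alpha<2d$ they do not reach the predicted exponents of $W_c$ and $k$.

We first define the model and treat the finite size problem. We then bound the relaxation rate, use that bound to show that the finite size estimate is sharp, and comment on two level systems in glasses.

The Hamiltonian is
\begin{equation}
H=\sum_i\phi_iS_i^z+\sum_{i<j}\left(U_{ij}S_i^zS_j^z+T_{ij}\right),\qquad
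T_{ij}=V_{ij}\left(S_i^+S_j^-+S_i^-S_j^+\right),
\label{eq:H}
\end{equation}
with independent fields $\phi_i$ uniform in $(-W/2,W/2)$ and $\hbar=1$. In the \emph{power law model} the spins fill a $d$-dimensional hypercube with unit spacing, $|V_{ij}|=R_{ij}^{-\alpha}$ and $|U_{ij}|\le R_{ij}^{-\alpha}$. The signs are arbitrary and fixed, so the results also hold for the random signs of Ref.~\cite{Burin}.

Let the system start in the product state $|s\rangle$ with $S_i^z=s_i/2$, and let $\psi(t)=e^{-iHt}|s\rangle$. The projector $n_i=1/2-s_iS_i^z$ detects a flip of spin $i$. Up to a constant,
\begin{equation}
H=\sum_i\epsilon_in_i+\sum_{i<j}\left(U_{ij}s_is_jn_in_j+T_{ij}\right),\qquad
\epsilon_i=-s_i\Big(\phi_i+\frac12\sum_jU_{ij}s_j\Big).
\label{eq:Hn}
\end{equation}
At fixed $s$ the energies $\epsilon_i$ are independent and uniform on intervals of length $W$. We write $\E_\phi$ for the average over the fields, and $\E$ for the average over the fields and a uniformly random $s$. The survival probability and the infinite temperature correlation function of a spin $j$ are
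\begin{equation}
F(t)=|\langle s|\psi(t)\rangle|^2,\qquad
Q(t)=4\,\E_\phi\,2^{-N}\Tr S_j^z(t)S_j^z=1-2\,\E\|n_j\psi(t)\|^2 .
\end{equation}
In particular $1-Q\le2\,\E(1-F)$. Below, $C$ denotes a constant that may change from line to line. It never depends on $N$, $W$ or the integers $m$ and $M$ used in the proofs.

We begin with the finite size problem. The expected number of resonant pairs in the whole sample is of the order of
\begin{equation}
\lambda=\frac1W\sum_{i<j}|V_{ij}| .
\end{equation}
In the power law model $\lambda=N^{\gamma+o(1)}/W$, where $\gamma=\max(1,2-\alpha/d)$.

\medskip
\noindent\textbf{Theorem 1.} \emph{(a) For every $\theta\in(0,1)$ there are $c,\lambda_0>0$ such that, for arbitrary $N$, $U_{ij}$, $V_{ij}$ and $s$, the condition $\lambda\le\lambda_0$ implies}
\begin{equation}
\E_\phi\sup_{0\le t\le t_\lambda}\sqrt{1-F(t)}\le\lambda^{1-\theta},\qquad
t_\lambda=W^{-1}\exp\left[c\ln^{3/2}(1/\lambda)\right].
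\label{eq:thm1}
\end{equation}
\emph{(b) In the power law model with $\alpha\ge0$, fix $\beta>1$ and put $W=N^{\gamma+x}$. Let $p_N$ be the probability, over $\phi$ and $s$, that $F(t)\le1/2$ at some $t\le N^\beta$. If $x>0$, then $p_N=N^{-x+o(1)}$ as $N\to\infty$. If $\alpha\ge d$ and $-1<x<0$, then $p_N\to1$.}
\medskip

Part (a) puts no restriction on the Ising interaction, so it also covers Ising and flip-flop couplings with different exponents. The upper bound on $p_N$ follows from it by Markov's inequality. The lower bounds are proved after Theorem 2.

The difficulty in (a) is that a nonresonant configuration is coupled to many configurations that do have resonances. Moreover, level shifts make each energy denominator depend on all the fields. We deal with the first problem by building an approximately invariant subspace for every small set of spins, in the spirit of effective Hamiltonians \cite{Bloch} and of iterative diagonalization \cite{Imbrie}. We deal with the second by switching on the fields one digit at a time. Fresh random variables at each scale were used for single-particle localization by Chulaevsky \cite{Chul}.

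Fix $s$. Take a large integer $M$ and $m=\lfloor c_1\sqrt{\ln M}\rfloor$, where $c_1$ is a small constant. Write
\begin{equation}
\epsilon_i=\epsilon_i^0+\sum_{\ell\ge1}\delta_\ell\,\xi_{i\ell},\qquad \delta_\ell=WM^{-\ell},
\end{equation}
where $\epsilon_i^0$ is the lower end of the range of $\epsilon_i$. The digits $\xi_{i\ell}$ are independent and uniform in $\{0,\dots,M-1\}$. Let $H_\ell$ be the Hamiltonian (\ref{eq:Hn}) with only the first $\ell$ digits kept.

For a set of sites $A$, let $\cH_A$ be the space of states with $n_i=0$ outside $A$. It has dimension $2^{|A|}$, and $P_A$ denotes its projector. We use weights $w_{AB}\ge0$, defined for $A\subsetneq B$ with $|A|\le m$ and $|B|\le m+2$, and put $w_A=\sum_Bw_{AB}$. For an operator $Y$ from $\cH_A$ to the full space, the notation $Y\prec w$ means that
\begin{equation}
Y=\sum_BY_B,\qquad Y_B=P_BY_B,\qquad \|Y_B\|\le w_{AB}.
\end{equation}
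It implies $\|Y\|\le w_A$, and $YZ\prec\|Z\|w$ for any operator $Z$ within $\cH_A$. If such a $Z$ has $\|Z\|\le w_A$, then $Z\prec w$, because $Z$ can be split in proportion to the weights. A set $A$ is called \emph{good} if $|A|\le m$ and $w_A\le M^{-2}$.

\medskip
\noindent\textbf{Lemma.} \emph{At each step $\ell$ there are weights $w$ and, for every good $A$, an isometry $\Omega_A$ from $\cH_A$ to the full space and a Hermitian operator $K_A$ on $\cH_A$. They depend only on the first $\ell$ digits, and}
\begin{equation}
X_A\equiv\Omega_A-P_A\prec w,\qquad \cR_A\equiv H_\ell\Omega_A-\Omega_AK_A\prec\delta_\ell w .
\label{eq:ind}
\end{equation}
\emph{At step $0$, $w_{AB}$ is the sum of $|V_{ij}|/W$ over the pairs with $A\cup\{i,j\}=B$. The weights at the next step are}
\begin{equation}
w'_{AB}=C^m\Big(g_{AB}w_{AB}+M^3\sum_{A'}w_{AA'}w_{A'B}\Big).
\label{eq:rec}
\end{equation}
\emph{Here $g_{AB}=M$ if $|B|>m$. Otherwise $g_{AB}\ge1$ depends only on the old digits and on the new digits in $B$, and its average over the new digits in $B\setminus A$ is at most $C^m\ln M$.}
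\medskip

At step $0$ take $\Omega_A=P_A$ and $K_A=P_AH_0P_A$. Only flip-flops with an end outside $A$ leave $\cH_A$, so Eq.~(\ref{eq:ind}) holds. To pass from $\ell$ to $\ell+1$, put $\delta=\delta_\ell$, $\eta=\delta/M$ and $H'=H_{\ell+1}=H_\ell+\Delta$. The operator $\Delta=\eta\sum_i\xi_{i,\ell+1}n_i$ preserves each $\cH_B$ and has norm at most $|B|\delta$ there. Since $w'\ge w$, only sets that are good at step $\ell$ need to be considered.

(i) For good $A$ define $K'_A=K_A+\Delta$ on $\cH_A$. Then
\begin{equation}
\cR'_A\equiv H'\Omega_A-\Omega_AK'_A=\cR_A+\Delta X_A-X_A\Delta\prec5m\delta w .
\end{equation}
Hence $\|\cR'_A\|\le5m\eta/M\le\eta/100$. We split $\cR'_A=Z+\sum_Br_B$, where $Z=P_A\cR'_A$, $r_B=(P_B-P_A)r_B$ and $\|r_B\|\le5m\delta w_{AB}$.

(ii) If $B$ is good as well, let $x_B:\cH_A\to\cH_B$ solve
\begin{equation}
(K'_B-i\eta)x_B-x_BK'_A=r_B .
\label{eq:syl}
\end{equation}
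Apply this equation to a unit eigenvector $u$ of $K'_A$ with eigenvalue $E$. With $r=r_Bu$ and $y=x_Bu$ it gives $y=(K'_B-E-i\eta)^{-1}r$. Put $\Pi=P_B-P_A$ and $f_E(z)=[(z-E)^2+\eta^2]^{-1/2}$. Since $r=\Pi r$, an expansion in the eigenvectors of $K'_B$ gives
\begin{equation}
\|\Pi y\|\le\|r\|\Tr\Pi f_E(K'_B).
\label{eq:Piy}
\end{equation}

To bound the other component $P_Ay$, put $O=\Omega_A^\dagger\Omega_B$. On $\cH_B$ we have $\|O-P_A\|\le2M^{-2}$, so $\|Or\|\le2M^{-2}\|r\|$. Evaluating $\Omega_A^\dagger H'\Omega_B$ by acting to the right and to the left gives $\|K'_AO-OK'_B\|\le\eta/50$. The identity
\[
(K'_A-E-i\eta)Oy=Or+(K'_AO-OK'_B)y
\]
then shows that $\|Oy\|\le2\|r\|/(M\delta)+\|y\|/50$. Therefore $\|P_Ay\|\le\|r\|/\delta+\|y\|/2$. Adding Eq.~(\ref{eq:Piy}) and summing over the eigenvectors of $K'_A$, we obtain
\begin{equation}
\|x_B\|\le C^mg_{AB}w_{AB},\qquad g_{AB}=1+\delta\sum_E\Tr\Pi f_E(K'_B)\le C^mM .
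\label{eq:g}
\end{equation}
If $|B|\le m$ but $A$ or $B$ is not good, we set $g_{AB}=1$.

(iii) The factor $g_{AB}$ contains no new digits outside $B$, and the energies $E$ contain none outside $A$. We average it by Wegner's argument \cite{Wegner}. Use $\Pi\le\sum_{i\in B\setminus A}n_i$, and average the $i$th term over the new digit at site $i$. As a function of that digit, $K'_B=K(z)=K(0)+zn_i$ with $z\in\{0,\eta,\dots,\delta-\eta\}$.

For $|z-z'|\le\eta$ the triangle inequality gives $(K(z')-E)^2+\eta^2\le4[(K(z)-E)^2+\eta^2]$. The inverse square root reverses operator inequalities, so $f_E(K(z))\le2f_E(K(z'))$. The average over the digit is thus at most
\begin{equation}
\frac2\delta\int_0^\delta\Tr n_if_E(K(z))\,dz=\frac2\delta\Tr\left[G(K(\delta))-G(K(0))\right]\le\frac{C\,2^m\ln M}{\delta},
\end{equation}
where $G'=f_E$. The last inequality holds because each eigenvalue moves by at most $\delta$, and the integral of $f_E$ over an interval of length $\delta$ is at most $C\ln M$. Summation over $i$ and $E$ gives the stated average of $g_{AB}$.

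(iv) Put $\tilde\Omega=\Omega_A-\sum_{B\ \rm good}\Omega_Bx_B$. By Eq.~(\ref{eq:syl}),
\begin{align}
\tilde\cR&\equiv H'\tilde\Omega-\tilde\Omega(K'_A+Z)\nonumber\\
&=-(\tilde\Omega-P_A)Z+\sum_{B\ \rm not\ good}r_B-\sum_{B\ \rm good}\left(X_Br_B+i\eta\Omega_Bx_B+\cR'_Bx_B\right).
\label{eq:res}
\end{align}
Let $v_{AB}$ be the expression in parentheses in Eq.~(\ref{eq:rec}). Writing $\Omega_Bx_B=x_B+X_Bx_B$ and using Eq.~(\ref{eq:g}), we find $\tilde\Omega-P_A\prec C^mv$. In the same way the first term and the last sum in Eq.~(\ref{eq:res}) are $\prec C^m\eta v$.

In the middle sum, a term with $|B|>m$ has norm at most $5m\eta Mw_{AB}$, which is covered by $g_{AB}=M$. A term with $|B|\le m$ has $w_B>M^{-2}$. We split it among the sets $B'\supsetneq B$ in proportion to $w_{BB'}$. The pieces have norms at most $5m\eta M^3w_{AB}w_{BB'}$, so they are covered by the quadratic term. Hence $\tilde\cR\prec C^m\eta v$.

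It remains to normalize. Take the constant in Eq.~(\ref{eq:rec}) large, and let $A$ be good for $w'$. Then $\tilde\Omega$ is close to $P_A$, and $L=(\tilde\Omega^\dagger\tilde\Omega)^{-1/2}$ satisfies $\|L-1\|\le C^mv_A$. The new isometry is $\Omega=\tilde\Omega L$, and the new effective Hamiltonian is $\Omega^\dagger H'\Omega$. We have
\[
\Omega-P_A=(\tilde\Omega-P_A)L+P_A(L-1)\prec C^mv,\qquad
(1-\Omega\Omega^\dagger)H'\Omega=\tilde\cR L-\Omega(\Omega^\dagger\tilde\cR L)\prec C^m\eta v .
\]
This proves the Lemma.

The two weights in the quadratic term of Eq.~(\ref{eq:rec}) are correlated, but the order in which the digits enter allows us to average their product. Say that a quantity has \emph{budget} $b$ for the pair $(A,B)$ at step $\ell$ if it is bounded by the last member of a nonnegative sequence $z_0=b,z_1,\dots,z_\ell$ with two properties. First, $z_j$ depends only on the digits of order less than $j$ and on the $j$th digits in $B$. Second, its average over the $j$th digits in $B\setminus A$ is at most $z_{j-1}$.

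The mean of a quantity is at most its budget. Budgets add, and they stay valid at later steps. If two quantities have budgets $b$ for $(A,A')$ and $b'$ for $(A',B)$, their product has budget $bb'$ for $(A,B)$. To see this, average $z_jz'_j$ first over the $j$th digits in $B\setminus A'$, which do not enter $z_j$, and then over those in $A'\setminus A$. Finally, a factor $g_{AB}$ multiplies the budget by the bound on its average.

The weights therefore have budgets that obey the deterministic recursion
\begin{equation}
b'_{AB}=\Lambda\Big(M^{\iota_B}b_{AB}+M^3\sum_{A'}b_{AA'}b_{A'B}\Big),\qquad\Lambda=C^m\ln M,
\end{equation}
where $\iota_B=1$ if $|B|>m$ and $\iota_B=0$ otherwise. At step $\ell$ put
\[
\mu_\ell=\max_A\sum_Bb_{AB}\,M^{|B\setminus A|-\ell\iota_B}.
\]
Then $\mu_0\le M^2\lambda$. Since every intermediate set $A'$ has $\iota_{A'}=0$, we also have $\mu_{\ell+1}\le\Lambda(\mu_\ell+M^3\mu_\ell^2)$.

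Choose $M=\lfloor\lambda^{-\theta/6}\rfloor$, so that $M^6\lambda\le\lambda^{1-\theta}\le1$. Choose $c_1$ so small that $(2\Lambda)^m\le M$ for large $M$. By induction $\mu_\ell\le(2\Lambda)^\ell M^2\lambda\le M^3\lambda$ for all $\ell\le m$. For $\ell=m$ and $A=\emptyset$ all the exponents $|B|-m\iota_B$ are nonnegative. Hence $\E_\phi w_\emptyset\le M^3\lambda$, and the empty set is good at step $m$ with probability at least $1-M^5\lambda$.

In that event $\Psi=\Omega_\emptyset|s\rangle$ is a unit vector with $\|\Psi-|s\rangle\|\le w_\emptyset$, and $K_\emptyset$ is a number. The remaining digits, $H-H_m$, annihilate $|s\rangle$ and have norm at most $(m+2)\delta_m$ on each $\cH_B$. Thus $\|(H-K_\emptyset)\Psi\|\le(m+3)\delta_mw_\emptyset$, and
\begin{equation}
\sqrt{1-F(t)}\le\|e^{-i(H-K_\emptyset)t}|s\rangle-|s\rangle\|\le\left[2+(m+3)\delta_mt\right]w_\emptyset .
\end{equation}
For $Wt\le M^m/(m+3)$ the right side is at most $3w_\emptyset$. The mean of the supremum over these times is therefore at most $3M^3\lambda+M^5\lambda\le\lambda^{1-\theta}$. This proves Theorem 1(a).

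We now turn to relaxation in systems of unrestricted size. We define $1/k$ as the first time at which $Q(t)=1/2$.

\medskip
\noindent\textbf{Theorem 2.} \emph{In the power law model with $\alpha\ge d$ there are constants $C$ and $W_0$, depending only on $d$, such that for all $W\ge W_0$, all $N$, every spin and all $t\ge0$,}
\begin{equation}
1-Q(t)\le e^{C\sqrt{\ln W}}\left(\frac1W+\frac t{W^2}\right).
\label{eq:thm2}
\end{equation}
\emph{In particular $k\le W^{-2+o(1)}$, uniformly in $N$.}
\medskip

We prove a statement that makes no reference to geometry. Divide the pairs of spins in any way into near and far ones, and put
\[
J=\max_i\sum_{j\ \rm near}(|U_{ij}|+|V_{ij}|),\qquad
\zeta^2=\max_i\sum_{j\ \rm far}(|U_{ij}|+|V_{ij}|)^2 .
\]
We show that if $W/J$ is large and $\zeta\le J\exp[-3\ln^{3/2}(W/J)]$, then
\begin{equation}
1-Q(t)\le C\frac JW\ln\frac WJ+e^{C\sqrt{\ln(W/J)}}\,\frac{J^3}{W^2}\,t .
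\label{eq:gen}
\end{equation}
In the power law model, call a pair near if $R_{ij}\le R_0=\exp(7\ln^{3/2}W)$. Then $1\le J\le C\ln^{3/2}W$ and $\zeta\le CR_0^{-d/2}$, so Eq.~(\ref{eq:gen}) implies Eq.~(\ref{eq:thm2}).

The mechanism is that a spin is hybridized with its partners with mean amplitude $J/W$, and the hybrid is disturbed by flips of other spins at the rate $J^2/W$. To multiply these two factors we must bound the disturbance under the condition that a resonance has occurred. This leads to a hierarchy of conditional estimates.

Use units with $J=1$. Let $\bar H$ be the Hamiltonian with near couplings only, written in the form (\ref{eq:Hn}). Until the far couplings are restored, $U$, $V$ and $\epsilon$ refer to $\bar H$. The state $\psi(t)$ always evolves with the full $H$. Put
\[
\rho=\frac{4\ln W}W,\qquad \nu=\lceil\sqrt{\ln W}\rceil,\qquad
a_j=\sup_{0\le t\le t_0}\|n_j\psi(t)\|,
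\]
where $t_0\le1/\rho$ will be chosen later. Let $y_m$ be the supremum of $\E(p\,a_j)$ over all sets $A$ with $|A|\le m$, all sites $j\notin A$, and all functions $p$ of $s$ and the fields in $A$ such that $0\le p\le W^m$ and $\E p\le1$. We claim that
\begin{equation}
y_m\le C^m\rho\,(1+t_0y_{m+2}),\qquad 2\le m\le2\nu .
\label{eq:hier}
\end{equation}
To prove this, fix $A$, $j$, $s$ and the fields in $A$, and let $\E'$ be the average over the other fields. We construct an almost conserved operator close to $n_j$.

(i) For each site $l\notin A$ put $B_l=A\cup\{j,l\}$. Let $T^{(l)}=T_{jl}$ if $l\ne j$, and let $T^{(j)}=\sum_{a\in A}T_{ja}$. Let $v_l$ be the sum of $|V|$ over the bonds in $T^{(l)}$, so that $\sum_lv_l\le1$. Let $h_l$ consist of the diagonal terms of Eq.~(\ref{eq:Hn}) inside $B_l$, the flip-flops inside $A$, and $T^{(l)}$. With $\eta=1/W$, define
\begin{equation}
D_l=\eta\int_0^\infty e^{-\eta t}\left(e^{ih_lt}n_je^{-ih_lt}-n_j\right)dt .
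\end{equation}
Then $[h_l,n_j+D_l]=-i\eta D_l$ and $\|D_l\|\le v_l/\eta$.

The operator $h_l-T^{(l)}$ has two blocks, $n_j=0$ and $n_j=1$. Let $d_l$ be the distance between their spectra. Each eigenvalue of $h_l$ is at least $d_l/2$ away from the spectrum of one block, so the component of its eigenvector in that block has norm at most $2v_l/d_l$. Let $P$ project on the eigenvectors for which the $n_j=0$ component obeys this bound. From $P-n_j=(1-n_j)P-n_j(1-P)$ we get $\|P-n_j\|\le C^mv_l/d_l$. Since $P$ commutes with $h_l$, it follows that $\|D_l\|\le C^mv_l/(d_l+\eta)$.

A change of $\phi_j$ shifts one block rigidly against the other, and there are at most $4^{m+1}$ pairs of levels. Hence
\begin{equation}
\frac1W\int\|D_l\|\,d\phi_j\le C^m\rho\,v_l
\label{eq:D}
\end{equation}
over any interval of length $W$. For $l\ne j$ the operator $S_j^z+S_l^z$ commutes with $h_l$ and $n_j$. So $D_l$ depends on these two fields only through $\phi_j-\phi_l$, and Eq.~(\ref{eq:D}) also holds for the average over $\phi_l$.

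(ii) Let $\mathcal B_l$ be the set of flip-flop bonds that touch $B_l$ and are not in $h_l$. Since $[\bar H,n_j]=\sum_l[T^{(l)},n_j]$,
\begin{equation}
\Big[\bar H,n_j+\sum_lD_l\Big]=\mathcal N+\sum_l\Big(-i\eta D_l+\sum_{e\in\mathcal B_l}[T_e,D_l]\Big),\qquad
\mathcal N=\sum_l\sum_{a\in B_l,\,q\notin B_l}U_{aq}s_as_q[n_a,D_l]\,n_q .
\label{eq:comm}
\end{equation}
The term $\mathcal N$ describes spectral diffusion. We remove the flip-flop terms by two Schrieffer--Wolff steps \cite{SW}.

Put $\chi(\omega)=\min(1,1/|\omega|)$. The average of $\chi(\phi_i-\omega)$ over $\phi_i$ is at most $\rho$ for every $\omega$. Suppose that $Y$ acts on at most three spins and $[\sum_i\phi_iS_i^z,Y]=\omega Y$. Set $Y^\flat=Y/\omega$ if $|\omega|>1$ and $Y^\flat=0$ otherwise. Because $J=1$,
\begin{equation}
\|Y^\flat\|\le\chi(\omega)\|Y\|,\qquad \|Y-[\bar H,Y^\flat]\|\le6\chi(\omega)\|Y\| .
\label{eq:flat}
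\end{equation}
We apply $\flat$ to sums of such operators term by term. For a bond $e=\{a,q\}$ the frequencies of $T_e$ are $\pm(\phi_a-\phi_q)$, and we write $\chi_e=\chi(\phi_a-\phi_q)$.

We have $[\bar H,D_l]=-[T^{(l)},n_j]+O(m\|D_l\|)$, where $O$ refers to the operator norm. Equation (\ref{eq:flat}) and the Jacobi identity then give
\begin{equation}
[T_e,D_l]=\big[\bar H,[T_e^\flat,D_l]\big]+Y_{el}+O\big(m|V_e|\chi_e\|D_l\|\big),\qquad
Y_{el}=\big[T_e^\flat,[T^{(l)},n_j]\big].
\label{eq:jac}
\end{equation}
The error is of second order in $\rho$, because $\E'(\chi_e\|D_l\|)\le C^m\rho^2v_l$. If $e$ has an end outside $B_l$, this follows by averaging over that field first. Otherwise $l\ne j$ and $e$ joins $A$ to one of the sites $j,l$. We then average first over the field at the other one, using Eq.~(\ref{eq:D}).

A bond $\{j,l'\}$ of $T^{(l)}$ contributes to $Y_{el}$ only if it shares exactly one site with $e$. Let $q$ be the other end of $e$. The commutator is a flip-flop between the two unshared sites, multiplied by $S^z$ of the shared one. By Eq.~(\ref{eq:flat}), its contributions to $Y_{el}^\flat$ and to $Y_{el}-[\bar H,Y_{el}^\flat]$ have norm at most
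\[
C|V_e||V_{jl'}|\,\chi(\phi_j-\phi_q)\,\chi(\phi_{l'}-\phi_q).
\]
At most one of $l',q$ lies in $A$. Averaging over $\phi_j$, and then over a free one of $\phi_{l'},\phi_q$, bounds the product of the two factors $\chi$ by $\rho^2$.

Define
\begin{equation}
\tau=n_j+\sum_l\Big(D_l-\sum_{e\in\mathcal B_l}\big([T_e^\flat,D_l]+Y_{el}^\flat\big)\Big).
\end{equation}
Since $\sum_{e\in\mathcal B_l}|V_e|\le m+2$ and $\eta\le\rho$, Eqs.~(\ref{eq:D})--(\ref{eq:jac}) give
\begin{equation}
\E'\|\tau-n_j\|\le C^m\rho,\qquad \E'\big\|[\bar H,\tau]-\mathcal N\big\|\le C^m\rho^2 .
\label{eq:tau}
\end{equation}

(iii) Differentiating $e^{iHt}\tau\psi(t)$ and using $n_j\psi(0)=0$, we obtain
\begin{equation}
a_j\le2\|\tau-n_j\|+\int_0^{t_0}\|[H,\tau]\psi(t)\|\,dt .
\label{eq:duh}
\end{equation}
Multiply by $p$ and average. The terms estimated in Eq.~(\ref{eq:tau}) contribute at most $C^m\rho$. For the spectral diffusion term we use
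\[
\|\mathcal N\psi(t)\|\le2\sum_l\sum_{a\in B_l,\,q\notin B_l}|U_{aq}|\,\|D_l\|\,a_q .
\]
The function $p'=p\|D_l\|/(C^m\rho v_l)$ depends only on $s$ and the fields in $B_l$. It satisfies $\E p'\le1$ by Eq.~(\ref{eq:D}), and $p'\le W^{m+2}$. Therefore $\E(p'a_q)\le y_{m+2}$, and $\mathcal N$ contributes at most $C^m\rho\,t_0y_{m+2}$.

It remains to restore the far couplings. The operator $\tau$ is a sum of terms $Y$, each acting on a fixed set of at most $m+3$ spins. The maxima of their norms over $s$ and $\phi$ add up to at most $CmW$. Far couplings inside the support of $Y$ have total norm at most $Cm^2\zeta$. Those leaving the support give commutators $[S_a^\mu,Y]\Phi_a^\mu$, where $\mu=x,y,z$ and $\Phi_a^\mu$ is a fixed linear combination of the other spins with $2^{-N}\Tr(\Phi_a^\mu)^2\le C\zeta^2$. As $s$ varies, the vectors $\psi(t)$ form an orthonormal basis, so $\E\|\Phi_a^\mu\psi(t)\|\le C\zeta$. Using $p\le W^m$ and $t_0\le W$, the far couplings contribute at most $Cm^3W^{m+2}\zeta\le\rho$. This proves Eq.~(\ref{eq:hier}).

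Now take $t_0=\rho^{-1}e^{-\nu}C^{-2\nu}$, with the constant $C\ge1$ of Eq.~(\ref{eq:hier}). That inequality becomes $y_m\le C^m\rho+e^{-\nu}y_{m+2}$. We iterate it $\nu$ times, starting from $m=2$, and end with the trivial bound $y_{2\nu+2}\le1$. Since $e^{-\nu^2}\le1/W$, this gives
\begin{equation}
y_2\le C\rho,\qquad t_0\ge We^{-C\sqrt{\ln W}} .
\label{eq:y2}
\end{equation}

Equation (\ref{eq:y2}) bounds the mean flip \emph{amplitude}, not only the flip probability. This is what allows us to go beyond $t_0$. Let $\sigma=2S_j^z$, and let $\|Y\|_1=2^{-N}\Tr|Y|$ be the normalized trace norm. It obeys $\|Y\|_1\le2^{-N}\sum_s\|Y|s\rangle\|$. Since $\|(\sigma(t)-\sigma)|s\rangle\|=2\|n_j\psi(t)\|$, we have $\E_\phi\|\sigma(t)-\sigma\|_1\le2y_2$ for $t\le t_0$. The trace norm is unitarily invariant, so $\|\sigma(t)-\sigma\|_1$ is subadditive in $t$. Consequently, for all $t\ge0$,
\begin{equation}
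1-Q(t)\le\E_\phi\|\sigma(t)-\sigma\|_1\le C\rho\,(1+t/t_0).
\end{equation}
This is Eq.~(\ref{eq:gen}), and Theorem 2 is proved.

We can now prove the lower bounds in Theorem 1(b), by showing that a resonant pair does flip in spite of its surroundings. Treat all couplings as near. The ceiling on $p$ was needed only for far couplings, so Eq.~(\ref{eq:y2}) now bounds the mean of $a_q$ conditioned on $s$ and on any two other fields.

Let $\mathcal P$ be the set of all pairs if $\alpha<d$, and a set of at least $N/3$ disjoint nearest neighbor pairs if $\alpha\ge d$. In both cases $\lambda'=\sum_{\mathcal P}|V_{ij}|/W$ is of order $N^{-x}$. We have $J=N^{\gamma-1+o(1)}$, so in units with $J=1$ both $t_0$ and $1/\rho$ equal $N^{1+x+o(1)}$. In the same units $1/|V_{ij}|$ is at most $N^{1+o(1)}$ on $\mathcal P$ if $\alpha<d$, and at most $N^{o(1)}$ if $\alpha\ge d$. In all cases of the theorem it is therefore much smaller than $t_0$ and $1/\rho$.

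Call a pair $\{i,j\}\in\mathcal P$ resonant if $s_i\ne s_j$ and its detuning $\omega=\epsilon_i+\epsilon_j+U_{ij}s_is_j$ obeys $|\omega|\le|V_{ij}|$. Since then $\omega=\pm(\phi_i-\phi_j)+O(1)$, this event has probability $(1+o(1))|V_{ij}|/W$. Let $h$ be the part of Eq.~(\ref{eq:Hn}) inside the pair, and let $u(t)=e^{-iht}|s_is_j\rangle$. At the time $t_1=\pi(\omega^2+4V_{ij}^2)^{-1/2}$ the Rabi formula gives $|\langle s_is_j|u(t_1)\rangle|^2\le1/5$.

Put $Y(t)=1-|u(t)\rangle\langle u(t)|$ and $\tilde Y=Y-\sum_e[T_e^\flat,Y]$, where $e$ runs over the bonds with exactly one end in the pair. We have $\partial_tY+i[H,Y]=i[H-h,Y]=O(1)$. As in Eq.~(\ref{eq:jac}),
\[
\partial_t\tilde Y+i[H,\tilde Y]=i\sum_{a\in\{i,j\},\,q\notin\{i,j\}}U_{aq}s_as_q[n_a,Y]\,n_q+O\Big(\sum_e|V_e|\chi_e\Big).
\]
Also $Y(0)\psi(0)=0$. The argument of Eq.~(\ref{eq:duh}) then bounds the mean of $\|Y(t_1)\psi(t_1)\|$, conditioned on $s,\phi_i,\phi_j$, by $C\rho(1+t_1)=o(1)$. So with conditional probability $1-o(1)$ this norm is at most $1/4$. In that event
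\[
F(t_1)\le(5^{-1/2}+1/4)^2<1/2 .
\]
In the original units $t_1\le CN\le N^\beta$.

Two distinct pairs $e,e'$ are both resonant with probability at most $4|V_e||V_{e'}|/W^2$, because each has a site outside the other. For $x>0$ inclusion--exclusion gives $p_N\ge(1-o(1))\lambda'-4\lambda'^2$, which is of order $N^{-x}$. For $\alpha\ge d$ and $-1<x<0$ the resonances in $\mathcal P$ are independent at fixed $s$, and their number is $(1+o(1))\lambda'\to\infty$ in probability. The expected number of them for which the above comparison fails is $o(\lambda')$. Hence $p_N\to1$, which completes the proof of Theorem 1.

Finally we comment on amorphous solids. Equation (\ref{eq:gen}) contains the combination $J^3/W^2$ that was fitted numerically in Ref.~\cite{Burin}. There the model is applied to two level systems by replacing $W$ with $k_BT$ and the interaction of neighbors with $k_BTP_0U$, where $P_0$ is the density of states and $U$ is the interaction constant. With this replacement Theorem 2 reads $\hbar k\le k_BT(P_0U)^{3-o(1)}$ for small $P_0U$. Within this spin model no collective process can produce a lower power of $P_0U$, such as the golden rule value $(P_0U)^2$. Our constants are too crude to confirm or exclude the large numerical prefactor proposed in that work.

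In summary, counting resonant pairs gives the exact exponent of the disorder needed to freeze a product state for all polynomial times, and the dipolar law $k\propto W^{-2}$ holds as an upper bound, up to a factor $W^{o(1)}$, at every system size. We have not proved localization at infinite time, a matching lower bound on $k$, or the decay of product states below the threshold for $\alpha<d$. The predicted exponents for $d<\alpha<2d$ would require control of many coexisting resonant pairs, which the present method does not provide.

\end{document}
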